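# Sharp Minimax Clustering of Bipartite Graphs at Every Aspect Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of the row communities of an $n\times m$ bipartite stochastic block model. In the high-dimensional regime, where the column communities cannot be estimated, the optimal misclustering rate was known only up to factors in the exponent. We show that it equals $\exp(-(1+o(1))I)$, where $I$ is an explicit Chernoff information in which the column labels are integrated out, and that the threshold for exact recovery is $I=\log n$. The same formula holds for every aspect ratio and sparsity level. It is attained as soon as $I\to\infty$ by a polynomial-time algorithm that is given only the number of row communities. The connectivity matrix needs well-separated rows, but neither full rank nor diagonal dominance.

## 1 Introduction

Purchases, votes and co-authorships are all naturally recorded as bipartite graphs, and one often wants to cluster the nodes on one side. The standard benchmark for this task is the Bipartite Stochastic Block Model (BiSBM). It has $n$ rows in $K$ communities, $m$ columns in $L$ communities, and edge probabilities at most $p$.

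When $m\gg n$, the rows can be clustered even if most columns are empty and the column communities are out of reach. For $K=L=2$ and $m\gtrsim n\log n$, Ndaoud, Sigalla and Tsybakov (2022) obtained exact recovery when $nmp^2\ge C\log n$. Braun and Tyagi (2022) treated general $K$ and $L$ with a generalized power method, whose error is at most $\exp(-c\,nmp^2/(KL^2))$. They assume that $m\gtrsim Ln\log n$, that $nmp^2\gtrsim KL\log n$, and that the connectivity matrix satisfies rank and diagonal dominance conditions. For the symmetric model with $K=L$ they proved the lower bound $\exp(-Cnmp^2/K^2)$.

This leaves open the constant in the exponent, its order in $K$, the range where the signal is below $\log n$, and the transition to graphs whose columns can be clustered. The constant for exact recovery is stated as an open problem by Braun (2023).

### 1.1 Main contributions

- We define an exponent $I$ and give a polynomial-time algorithm with expected error at most $e^{-(1-o(1))I}+e^{-n^{1/3}}$ whenever $I\to\infty$ (Theorem 1). The ratio $m/n$ and the number $L$ are unrestricted.
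- We prove a matching lower bound for each connectivity matrix, and show that exact recovery is impossible below $I=\log n$ (Theorem 2). For the symmetric model with edge probabilities $p>q$, fixed $K$ and $np\to0$,
$$I\sim\frac{nm}{K^2}\Big(\sqrt{p^2+(K-1)q^2}-\sqrt{2pq+(K-2)q^2}\Big)^2. \tag{1.1}$$
- We close the gap in $K$ left by Braun and Tyagi. When $q/p$ is constant, the correct order of the exponent is $nmp^2/K^3$.

The results have some limits. The two-sided risk bound is proved for $I\le n^{1/4}$, a range that extends far beyond exact recovery. The sharp constant allows $K$ to grow only like a small power of $I$, so it does not cover every sequence $(K,L)$ that Braun and Tyagi allow. We also assume that the row communities are separated. Proposition 3 shows that this assumption cannot simply be deleted from Theorem 1.

### 1.2 Related work

Florescu and Perkins (2016) located the detection threshold for two communities. Exact recovery by spectral methods, without sharp constants, is studied by Cai et al. (2021), Braun (2023) and Qing (2026). Sharp exponents are known when the column parameters can be estimated (Zhou and Amini, 2020; Lyu and Gu, 2025). Our exponent reduces to this supervised one in that regime. Ndaoud (2022) found the sharp dimension-dependent exponent for two Gaussian clusters.

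In the sparse regime, $I$ is a Chernoff–Hellinger divergence in the sense of Abbe and Sandon (2015). If columns are viewed as hyperedges, it has the form of the divergences found for hypergraph block models with bounded edge size (Zhang and Tan, 2021; Dumitriu and Wang, 2023).

We borrow several tools. The initialization uses Grothendieck's inequality as in Guédon and Vershynin (2016). Summing a row over groups of columns is the pseudo-likelihood idea of Amini et al. (2013). The leave-one-out and alignment scheme is from Gao et al. (2017), and the reduction of the risk to a test on one row follows Zhang and Zhou (2016). Learning from the empirical distribution of many nuisance parameters is the empirical Bayes principle; see Greenshtein and Park (2009) and Zhong, Su and Fan (2022).

### 1.3 Notation

Constants $c,C$ may depend on the fixed numbers $\bar p$ and $\gamma$ introduced below. From now on, $a\lesssim b$ means $a\le C\kappa^{-C'}b$, where $C'$ is absolute and $\kappa$ is defined in Section 2. We write $a\asymp b$ if this holds in both directions. Inequalities are for large $n$.

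The operator $\mathcal H$ deletes the diagonal of a matrix, and $\|M\|_{\infty\to1}=\max_{x,y\in[-1,1]^n}x^\top My$. We put $x^{(\sigma)}=\sigma+(1-\sigma)x$ and, for $0<t<1$,
$$D_t(a,b)=-\log\big(a^tb^{1-t}+(1-a)^t(1-b)^{1-t}\big),$$
$$F_t(a,b)=ta+(1-t)b-a^tb^{1-t},\qquad h(a,b)=(\sqrt a-\sqrt b)^2 .$$

## 2 The statistical framework

Fix labels $z\in[K]^n$ and $z'\in[L]^m$, with community sizes $n_k$ and $m_l$ and with $K\ge2$. Fix also $\Pi\in[0,1]^{K\times L}$. The entries $A_{ij}$ are independent Bernoulli variables with means $\Pi_{z_iz'_j}$. The *profile* $\theta_j\in[0,1]^K$ of column $j$ is column $z'_j$ of $\Pi$. Taking $L=m$ allows arbitrary profiles. Let
$$p=\max\Pi,\quad w=\max\Pi-\min\Pi>0,\quad \lambda=\frac{nw^2}{p},\quad S=\frac{mw^2}{p},\quad \Gamma=S\min(1,\lambda).$$
Thus $\lambda$ and $S$ measure the signal in one column and in one row.

**The exponent.** Choose a column uniformly at random. Let $\theta$ be its profile, and let $X_c$ be its number of neighbours in row community $c$. Given $\theta$, the $X_c\sim\mathrm{Bin}(n_c,\theta_c)$ are independent. Define
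$$g(X)=\mathbb E[\theta\mid X],\qquad I_{kk'}=m\sup_{0<t<1}\mathbb E\,D_t\big(g_k(X),g_{k'}(X)\big),\qquad I=\min_{k\ne k'}I_{kk'} .$$
Since $X$ is sufficient, $g(X)$ is also the conditional mean of $\theta$ given the whole column.

**Assumption 1 (Community sizes).** For some $\kappa=\kappa_n>0$, we have $n_k\ge\kappa n$ for all $k$. In particular $K\le1/\kappa$.

**Assumption 2 (Separation).** We have $p\le\bar p$ for a constant $\bar p<1$, and $\mathbb E(\theta_k-\theta_{k'})^2\ge\kappa w^2$ for all $k\ne k'$.

**Assumption 3 (Growth).** For a small absolute constant $c_0>0$, we have $K\le c_0\log n/\log\log n$, and there is a sequence $H\to\infty$ with $H\le\min(I,n^{1/K})$ and $\kappa\ge H^{-c_0}$.

**Remark 1.** For fixed $\kappa$, Assumption 3 says only that $I\to\infty$. Assumptions 1 and 2 hold with fixed $\kappa$ if the community proportions are bounded below and $\Pi=\rho_n\Pi_0$, with $\rho_n\to0$ and $\Pi_0$ any fixed matrix with distinct rows. They also allow zero entries and weak signals $w\ll p$. For balanced communities, the rank condition of Braun and Tyagi implies the separation condition with $\kappa$ of order $1/L$.

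**Proposition 1.** Suppose Assumptions 1 and 2 hold.

(a) If $\kappa$ is fixed and $I,\lambda\to\infty$, then $I_{kk'}\sim\sup_t\sum_jD_t(\theta_{jk},\theta_{jk'})$.

(b) If $np=o(\kappa^{C})$ for a suitable absolute constant $C$, then with $M=\mathbb E\,\theta\theta^\top$,
$$I_{kk'}\sim m\sup_t\Big\{F_t(\mathbb E\theta_k,\mathbb E\theta_{k'})+\sum_{c}n_cF_t(M_{kc},M_{k'c})\Big\}.$$

The proof is in Appendix C. When $\lambda$ is of order one, neither limit applies and the full formula for $I$ is needed.

**Symmetric BiSBM.** Here $K=L$, the communities on each side have equal sizes, and $\Pi$ has $p$ on the diagonal and $q<p$ elsewhere. We can take $\kappa=1/K$. By symmetry and concavity, the supremum in (b) is attained at $t=1/2$, which gives (1.1).

**Error criterion.** The misclustering rate is $r(\hat z,z)=\min_\pi n^{-1}|\{i:\pi(\hat z_i)\ne z_i\}|$, where $\pi$ ranges over the permutations of $[K]$. Exact recovery means $\mathbb P(r=0)\to1$.

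## 3 Algorithm

### 3.1 Initialization with a semidefinite projection

Let $\mathcal K=\{W\succeq0: W_{ii}\le1\text{ for all }i\}$.

**Algorithm 1 (Init).** *Input:* $K$ and an $n\times m$ binary matrix $A$.

1. Let $\hat p$ be the mean entry of $A$. Put $\hat\nu=\hat p(1+\sqrt{m/n})+1/n$ and $B=\mathcal H(\tilde A\tilde A^\top)$, where $\tilde A_{ij}=A_{ij}-\hat p$.
2. Compute $s=\max_{W\in\mathcal K}\langle B,W\rangle/(n^2\hat\nu)$ and $b=\hat\nu s\min(s,n)^{1/4}$. Let $\hat Q$ be the Frobenius projection of $B$ onto $b\mathcal K$.
3. Give row $i$ the feature vector $\Phi_i=\big(\sum_jA_{ij}/\sqrt{m\hat p},\ \hat Q_{i:}/(n\hat\nu)\big)$.
4. Return a constant-factor approximate $K$-medians clustering of the $\Phi_i$ in the $\ell_1$ metric (Charikar et al., 2002).

### 3.2 Refinement by sorting the columns

We do not try to cluster the columns. Instead we sort them into *cells* according to their rounded neighbour counts. Put $\beta=n^{-1/(20K)}$. For an integer $x\ne0$, let $[x]$ have the sign of $x$ and, as modulus, the largest power of $1+\beta$ not exceeding $|x|$. Put $[0]=0$. Then $|[x]-x|\le\beta|x|$.

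**Algorithm 2.** *Input:* $K$ and $A$. For each row $i$, do the following.

1. Let $y^{(i)}$ be the output of Init on all rows except $i$. Draw a uniform set $T$ of $\lceil n^{3/4}\rceil$ of these rows, and call the remaining ones $R$.
2. Run Init on $A_R$, obtaining labels $y$, class sizes $\hat n_c$ and the mean $\hat p$. Put $\hat X_{jc}=\sum_{i':y_{i'}=c}A_{i'j}$ and $\mu_c=\lfloor\hat n_c\hat p\rfloor$. The cell of column $j$ is $\chi_j=([\hat X_{jc}-\mu_c])_{c\le K}$.
3. For each nonempty cell $\chi$, let $N_\chi$ be its size and $Y_{i'\chi}$ the mean of row $i'$ over it. Write $\|x\|_N^2=\sum_\chi N_\chi x_\chi^2$. For each $k$, let $\hat\vartheta_k$ be the robust mean (Lemma 2), in this Euclidean norm, of the vectors $Y_{i'}$ with $i'\in T$ and $y^{(i)}_{i'}=k$.
4. Put $\hat\Delta=\min_{k\ne k'}\|\hat\vartheta_k-\hat\vartheta_{k'}\|_N/\sqrt{\hat p}$, then $\hat\tau=\min(1/2,\hat\Delta^{-1/4})$ and $\sigma=\hat\tau\hat p$. Clip all $\hat\vartheta_{k\chi}$ to $[0,1-\hat\tau]$. Choose the label $k$ that maximizes
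$$\sum_\chi N_\chi\Big(Y^{(\sigma)}_{i\chi}\log\hat\vartheta^{(\sigma)}_{k\chi}+\big(1-Y^{(\sigma)}_{i\chi}\big)\log\big(1-\hat\vartheta^{(\sigma)}_{k\chi}\big)\Big).$$
5. Obtain $\hat z_i$ by applying to this label the permutation that best matches $y^{(i)}$ with Init$(A)$.

If a step is undefined, the output is arbitrary.

**Computational complexity.** The algorithm makes $2n+1$ calls to Init, each of which solves two semidefinite programs. All steps take time polynomial in $n$ and $m$. As usual, we ignore numerical precision.

## 4 Analysis of the initialization

In the rest of the paper we put
$$\eta=H^{-1/40},\qquad \tau=\eta^{1/100},\qquad\lambda_0=\eta^{-1/4}.$$
We use finitely many deductions of the form "$x\lesssim H^{-a}$, hence $x\le H^{-a'}$", with absolute constants $a'<a$. We choose $c_0$ so small that all of them remain valid with $2c_0$ in place of $c_0$.

**Proposition 2.** Suppose Assumptions 1–3 hold, and run Init on a fixed set of at least $n-2n^{3/4}$ rows. With probability at least $1-e^{-\sqrt n/2}$, it misclassifies at most $\eta n/2$ rows, and $p\lesssim\hat p\le2p$ and $|\hat p-p|\le2w$.

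*Proof.* We write $n$ for the number of rows used, which affects only constants. Put $E=A-\mathbb EA$, $\nu=p(1+\sqrt{m/n})+1/n$ and $s_0=mw^2/\nu$. By Lemma 5(c), $mp\ge S\gtrsim H$.

We work on the events of Lemma 7, applying part (b) to $\mathbf 1$ and to the $K$ vectors $(\theta_{jk}-p)_j$. Then $\hat p$ is within $C\sqrt{p/m}=Cw/\sqrt S$ of the mean entry of $\mathbb EA$. That mean is $\gtrsim p$ by Lemma 5(b). This gives the claims on $\hat p$, and $\hat\nu\asymp\nu$.

Let $\tilde P=\mathbb EA-\hat p\mathbf 1\mathbf 1^\top$ and $Q=\tilde P\tilde P^\top$, so that $Q\in4mw^2\mathcal K$. We have
$$B-Q=\mathcal H(EE^\top)+\mathcal H(E\tilde P^\top+\tilde PE^\top)-\operatorname{diag}Q .$$
Lemma 7 therefore gives
$$\|B-Q\|_{\infty\to1}\le C\big(n^2\nu+n^2w\sqrt{mp}+nmw^2\big)\le Cn^2\nu\,(1+\sqrt{s_0}+s_0/n).\tag{4.1}$$
Grothendieck's inequality states that $|\langle M,W\rangle|\le2\|M\|_{\infty\to1}$ for $W\in\mathcal K$. Also $\max_{W\in\mathcal K}\langle Q,W\rangle\asymp n^2mw^2$. For the lower bound, take $W=xx^\top$ with $x$ proportional to the difference of two normalized community indicators.

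Define $\Phi_i^0$ like $\Phi_i$, with the expected degree in place of the degree and $Q$ in place of $\hat Q$. It depends only on $z_i$. Let $\xi=n^{-1}\sum_i\|\Phi_i-\Phi_i^0\|_1$, and let $\Delta_0$ be the least distance between the $\Phi_i^0$ of different communities. The degrees contribute $\lesssim1$ to $\xi$. We claim that $\xi/\Delta_0\lesssim H^{-1/32}$.

*Case $s_0\ge H^{1/4}$.* Put $s_1=\min(s_0,n)$. The right side of (4.1) is at most $Cn^2mw^2/\sqrt{s_1}$. Hence $s\asymp s_0$ and $b\asymp mw^2s_1^{1/4}$, so $Q\in b\mathcal K$. By the projection property,
$$\|\hat Q-Q\|_F^2\le\langle B-Q,\hat Q-Q\rangle\le4b\|B-Q\|_{\infty\to1}\lesssim n^2(mw^2)^2s_1^{-1/4}.$$
Thus $\xi\lesssim s_0s_1^{-1/8}$. Index the distinct entries of $Q$ by communities. Then $(Q_{kk}-Q_{k'k})-(Q_{kk'}-Q_{k'k'})\ge\kappa mw^2$, so $\Delta_0\gtrsim s_0$. The claim follows.

*Case $s_0<H^{1/4}$.* We have $1/s_0\le1/S+(S\lambda)^{-1/2}+(S\lambda)^{-1}$ and $S\gtrsim H$. Hence $S\lambda\le CH^{1/2}$. Lemma 5(c) then forces $m(\mathbb E\theta_k-\mathbb E\theta_{k'})^2/p\gtrsim H$ for every pair, so the degree coordinate gives $\Delta_0\gtrsim H^{1/2}$. Moreover $s\lesssim H^{1/4}$, so all entries of $\hat Q$ and $Q$ are $\lesssim\nu H^{5/16}$ in modulus. Thus $\xi\lesssim H^{5/16}$, and the claim follows again.

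The $K$-medians solution has cost at most $Cn\xi$. So all but $Cn\xi/\Delta_0\le\eta n/2$ rows have their centre at distance less than $\Delta_0/2$ from $\Phi_i^0$. Every community contains such rows, and such rows from different communities have different centres. There are only $K$ centres, so these rows are clustered correctly. ∎

## 5 Analysis of the refinement

Write $D_t^\tau(a,b)=D_t(a^{(\tau p)},b^{(\tau p)})$. This smoothing lets us handle zero entries of $\Pi$.

### 5.1 The cells retain the oracle information

Let $X_j$ be the vector of true neighbour counts of column $j$. Put $g_j=g(X_j)$ if $\lambda\le\lambda_0$, and $g_j=\theta_j$ otherwise. Define
$$I^*_{kk'}=\sup_t\sum_j\mathbb ED_t(g_{jk},g_{jk'}).$$
By convexity, $I^*_{kk'}\ge I_{kk'}$.

A *design* consists of a map $y:[n]\to\{0,1,\dots,K\}$ that differs from $z$ in at most $\eta n$ places, together with integers $\mu_c\in[0,n]$ such that $|\mu_c-\hat n_cp|\le2nw+\sqrt{2np}$. Here $\hat n_c=|y^{-1}(c)|$, and the label $0$ marks unused rows. A design defines cells $\chi_j$ as in Algorithm 2.

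**Lemma 1.** Suppose Assumptions 1–3 hold. Fix $\gamma\in(0,1/10)$ and $k\ne k'$. There are $t\in[\gamma,1-\gamma]$ and, for each design, nonrandom affine functions $f_\chi$ on $\mathbb R^2$ with the following properties.

- We have $f_\chi\le D_t^\tau$ on $[0,1)^2$ and $|f_\chi|\le C\tau^{-2}w^2/p$ on $[p-w,p]^2$.
- The sum $\Sigma=\sum_jf_{\chi_j}(\theta_{jk},\theta_{jk'})$ satisfies $\mathbb E\Sigma\ge(1-3\gamma)I^*_{kk'}$.
- With probability at least $1-e^{-n}$, we have $\Sigma\ge(1-4\gamma)I^*_{kk'}$ for all designs simultaneously.

*Proof.* Write $I^*=I^*_{kk'}$. Functions on $\mathbb R^2$ act on $K$-vectors through the coordinates $k,k'$.

**Step 1: choice of $t$.** The map $t\mapsto\sum_j\mathbb ED_t(g_j)$ is concave and nonnegative. So it is at least $(1-\gamma)I^*$ at some $t\in[\gamma,1-\gamma]$. Write $D=D_t^\tau$ and apply Lemma 4(c). The additive loss is zero if $w\le p/2$. Otherwise it is $\lesssim\sqrt\tau\,\Gamma$, by Lemma 5(b) when $\lambda\le\lambda_0$ and because $mp\le4\Gamma$ when $\lambda>\lambda_0$. Since $\Gamma\lesssim I$,
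$$\sum_j\mathbb ED(g_j)\ge(1-2\gamma)I^*.\tag{5.1}$$

**Step 2: tangent planes.** Fix a design. The vector
$$X'_{jc}=\mu_c+[\hat X_{jc}-\mu_c]+(n_c-\hat n_c)p$$
is a function of $\chi_j$. If $\lambda\le\lambda_0$, put $\hat g_j=g(X'_j)$, using the Lipschitz extension in Lemma 5(a). Otherwise let $\hat g_{jc}$ be $X'_{jc}/n_c$ clipped to $[p-w,p]$.

Let $f_{\chi_j}$ be the tangent plane of $D$ at $\hat g_j$. Lemma 4 gives the first property, and also
$$f_{\chi_j}(x)\ge D(x)-C\tau^{-2}|x-\hat g_j|^2/p\qquad\text{for }x\in[p-w,p]^K.\tag{5.2}$$
Up to a rounding error of at most $\beta|\hat X_{jc}-\mu_c|$, where $\beta\le\eta^2$, the difference $X'_{jc}-X_{jc}$ equals
$$\sum_i\big(\mathbf 1\{y_i=c\}-\mathbf 1\{z_i=c\}\big)(A_{ij}-p).\tag{5.3}$$
This sum has at most $\eta n$ nonzero terms. Each has variance at most $p$ and mean at most $w$ in modulus.

**Step 3: the case $\lambda\le\lambda_0$.** We have $\mathbb E|\hat X_j-\mu|^2\lesssim np+n^2w^2=(p/w)^2(\lambda+\lambda^2)$. By (5.3) and Lemma 5(a),
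$$\mathbb E|\hat g_j-g_j|^2\lesssim\eta w^2(\lambda+\lambda^2)\le2\sqrt\eta\,w^2\min(1,\lambda).$$
For a uniformly chosen column, the cell is a function of the column, and the conditional mean of $\theta$ given the column is $g(X)$. Since $f_\chi$ is affine, we get the exact identity
$$\mathbb E\Sigma=\sum_j\mathbb Ef_{\chi_j}(g_j).$$
By (5.2), this differs from the left side of (5.1) by $\lesssim\tau^{-2}\sqrt\eta\,\Gamma$, which is $o(I^*)$. This proves the second property.

The summands of $\Sigma$ are independent. Each is a $C\tau^{-2}w/p$-Lipschitz function of $\hat g_j$, and $\operatorname{Var}\hat g_{jc}\lesssim w^2(\lambda+\lambda^2)$. Hence $\operatorname{Var}\Sigma\lesssim\tau^{-4}\lambda_0^2(w^2/p)\Gamma$. Also $w^2/p\le\lambda_0/n$. By Bernstein's inequality,
$$-\log\mathbb P(\Sigma<\mathbb E\Sigma-\gamma I^*)\gtrsim\tau^4\lambda_0^{-3}nI\ge\eta nH.$$

**Step 4: the case $\lambda>\lambda_0$.** Put $\epsilon=\eta^{1/20}$. Call column $j$ bad if $|\hat X_{jc}-\mathbb E\hat X_{jc}|>\epsilon nw$ for some $c$. By Bernstein's inequality this has probability at most $2Ke^{-\epsilon^2\lambda/3}$. Since $\epsilon^4\lambda\ge\eta^{-1/20}$, the probability that at least $\epsilon^2m$ columns are bad is at most
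$$2^m\big(2Ke^{-\epsilon^2\lambda/3}\big)^{\epsilon^2m}\le e^{-\epsilon^4m\lambda/4}.$$
Here $\epsilon^4m\lambda=\epsilon^4nS\gtrsim\eta nH$.

On the other columns, (5.3) and $\sqrt{np}\le nw$ give $|\hat g_j-\theta_j|\lesssim\epsilon w$. Outside the exceptional event we therefore have $\sum_j|\hat g_j-\theta_j|^2\lesssim\epsilon^2mw^2$. As $S=\Gamma\lesssim I$, (5.1) and (5.2) give $\Sigma\ge(1-2\gamma-o(1))I^*$. The second property follows because $|\Sigma|\le C\tau^{-2}S$ always.

**Step 5: union bound.** In both cases a given design fails with probability at most $e^{-n\sqrt H}$. There are at most $(K+1)^n(n+1)^K$ designs. ∎

### 5.2 Application to the BiSBM

We use the following result of Diakonikolas, Kane and Pensia (2020, Proposition 1.5), with the contamination level set to a small constant.

**Lemma 2.** There are absolute constants $\epsilon_0,c,C>0$ and a polynomial-time estimator with the following property. Take $N$ i.i.d. vectors in $\mathbb R^d$ with covariance at most $v$ times the identity, where $v$ is unknown. Let an adversary inspect them and replace at most $\epsilon_0N$ of them. With probability at least $1-e^{-cN}$, the estimator is within $C\sqrt v\,(1+\sqrt{d\log(ed)/N})$ of their mean.

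**Theorem 1.** Under Assumptions 1–3, Algorithm 2 satisfies
$$\mathbb E\,r(\hat z,z)\le\exp(-(1-o(1))I)+\exp(-n^{1/3}).$$
In particular, it achieves exact recovery if $I\ge(1+\varepsilon)\log n$ for a fixed $\varepsilon>0$.

*Proof.* Fix $\gamma\in(0,1/10)$ and a row $i$. Let $\vartheta_{k\chi}$ be the mean of $\theta_{jk}$ over the cell $\chi$.

**The cells.** By Proposition 2 we may assume that Init succeeds on $A_R$ and on the rows other than $i$. We name its labels so that they agree with $z$. Then $(y,\mu)$, with $y=0$ outside $R$, is a design. Since $f_\chi$ is affine and lies below $D_t^\tau$, Lemma 1 gives, for each pair $k\neq k'$ and its own $t$,
$$J_{kk'}:=\sum_\chi N_\chi D_t^\tau(\vartheta_{k\chi},\vartheta_{k'\chi})\ge(1-4\gamma)I.\tag{5.4}$$
Put $\Delta_{kk'}=\|\vartheta_k-\vartheta_{k'}\|_N/\sqrt p$. By Lemma 4,
$$c\Delta_{kk'}^2\le J_{kk'}\le C\tau^{-2}\Delta_{kk'}^2.\tag{5.5}$$

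**Parameter estimation.** There are at most $(C\beta^{-1}\log n)^K\le n^{1/10}$ cells. The set $T$ is independent of $y^{(i)}$. By Hoeffding's inequality, with probability at least $1-e^{-\sqrt n}$ it contains at least $\kappa|T|/2$ rows of each community and at most $\eta|T|$ mislabelled rows.

Given $T$ and $A_R$, the vectors $Y_{i'}$ with $i'\in T$ and $z_{i'}=k$ are i.i.d. with mean $\vartheta_k$. Their covariance in the norm $\|\cdot\|_N$ is at most $p$ times the identity. Extend this sample by independent copies. The input to the robust estimator is then an $O(\eta/\kappa)$-corruption of an initial segment of the extended sample. Lemma 2 and a union bound over the length of this segment give, with probability at least $1-e^{-\sqrt n}$,
$$\|\hat\vartheta_k-\vartheta_k\|_N\le C\sqrt p\qquad\text{for all }k.\tag{5.6}$$
By (5.4)–(5.6), $\tau^2H\lesssim\hat\Delta^2\lesssim\Delta_{kk'}^2$ for every pair. Hence $\hat\tau\le\tau/2$, $\sigma\le\tau p$ and $\hat\tau^{-2}\lesssim\Delta_{kk'}^{1/2}$. Clipping preserves (5.6).

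**The test.** Properties (5.4)–(5.6) and those of Init depend only on $T$ and the rows other than $i$. Condition on these data. Let $z_i=k$, and put $a=\hat\vartheta_k^{(\sigma)}$ and $b=\hat\vartheta_{k'}^{(\sigma)}$.

Imagine turning each zero of row $i$ into a one, independently with probability $\sigma$. The score of $k'$ minus the score of $k$ is the conditional expectation, given row $i$, of the log-likelihood ratio of $b$ against $a$ for this noisy row. Apply Markov's inequality with exponent $1-t$, then Jensen's inequality, and then the AM–GM inequality within each cell. The probability that $k'$ scores at least as high as $k$ is at most
$$\prod_\chi\Big(e^{-D_t(a_\chi,b_\chi)}+\big(\vartheta_{k\chi}^{(\sigma)}-a_\chi\big)u_\chi\Big)^{N_\chi},\qquad u=\Big(\frac ba\Big)^{1-t}-\Big(\frac{1-b}{1-a}\Big)^{1-t}.$$
All $a_\chi,b_\chi$ lie in $[\hat\tau\hat p,\,1-\hat\tau/2]$, so $|u_\chi|e^{D_t(a_\chi,b_\chi)}\lesssim|a_\chi-b_\chi|/(\hat\tau^2p)$. By Cauchy–Schwarz and (5.6), the product is at most
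$$\exp\Big(-\sum_\chi N_\chi D_t(a_\chi,b_\chi)+\rho\Big),\qquad\rho\lesssim\hat\tau^{-2}\Delta_{kk'}\lesssim J_{kk'}^{3/4}.$$
Since $\sigma\le\tau p$, Lemma 4 and the tangent inequality at $\vartheta$ give
$$\sum_\chi N_\chi D_t(a_\chi,b_\chi)\ge\sum_\chi N_\chi D^\tau_t(\hat\vartheta_{k\chi},\hat\vartheta_{k'\chi})\ge J_{kk'}-C\tau^{-2}\Delta_{kk'}.$$
Both error terms are $o(J_{kk'})$. So row $i$ receives a wrong label with conditional probability at most $Ke^{-(1-5\gamma)I}$.

**Conclusion.** If Init$(A)$ also succeeds, step 5 expresses the label of row $i$ in the naming used by Init$(A)$, because $\eta=o(\kappa)$. The exceptional events have total probability at most $e^{-n^{1/3}}$. Now average over $i$, and use that $\log K=o(I)$ and that $\gamma$ is arbitrary. Finally, $\mathbb P(r>0)\le n\,\mathbb Er$. ∎

## 6 Minimax lower bound

Fix $(z,z',\Pi)$. Let $\Theta$ be the set of label pairs whose community sizes $\tilde n_k,\tilde m_l$ satisfy
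$$\sum_k|\tilde n_k-n_k|\le n^{3/4},\qquad\sum_l|\tilde m_l-m_l|\le\min\big(n^{1/4}m^{1/2},\,n^{-1/4}m\big).$$
Put $\mathfrak R=\inf_{\hat z}\sup_\Theta\mathbb E\,r$, where the estimator may know $\Pi$.

**Theorem 2.** Suppose Assumptions 1 and 2 hold and $L\le n^{1/4}$.

(a) If Assumption 3 holds and $I\le n^{1/4}$, then $\mathfrak R=\exp(-(1+o(1))I)$.

(b) If Assumption 3 holds and $I\le(1-\varepsilon)\log n$ for a fixed $\varepsilon>0$, then every estimator has $\inf_\Theta\mathbb P(r=0)\to0$.

(c) If $\kappa$ is fixed and $I=O(1)$, then $\liminf\mathfrak R>0$.

(d) In the symmetric model with $q/p\in(0,1)$ constant, $np\le1$, $m\ge n$ and any $K\le n^{1/4}$,
$$\mathfrak R\ge\frac cK\exp\Big(-C\,\frac{nmp^2}{K^3}\Big)-e^{-\sqrt n/4}.$$

The exponent in (d) has the same order as the one in the upper bound of Braun and Tyagi. Theorems 1 and 2 together with (1.1) also give the following.

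**Corollary 1.** In the symmetric model, let $K$ be fixed, $m\gg n\log n$, and $(p,q)=(a,b)\sqrt{\log n/(nm)}$ with constants $a>b\ge0$. Exact recovery is achievable in polynomial time if
$$\sqrt{a^2+(K-1)b^2}-\sqrt{2ab+(K-2)b^2}>K,$$
and it is impossible if the left side is less than $K$.

We first check that the exponent is essentially constant on $\Theta$.

**Lemma 3.** Under Assumptions 1–3, $I^*_{kk'}\sim I_{kk'}$. Moreover, the exponents $\tilde I_{kk'}$ of the members of $\Theta$ satisfy $\tilde I_{kk'}\sim I_{kk'}$ uniformly.

*Proof.* After permuting rows, the two row labellings agree outside at most $n^{3/4}$ rows. Use the design with $y=z$ where they agree, $y=0$ elsewhere, and $\mu_c=\lfloor\hat n_cp\rfloor$. Given the profile of a column, its cell has the same law in both models.

Compute expectations $\tilde{\mathbb E}$ and the posterior mean $\tilde g$ in the second model. Since $D_t\ge D_t^\tau\ge f_\chi$ and $f_\chi$ is affine,
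$$\tilde I_{kk'}\ge m\tilde{\mathbb E}f_\chi(\tilde g)=m\tilde{\mathbb E}f_\chi(\theta)\ge\mathbb E\Sigma-C\tau^{-2}\frac{w^2}p\sum_l|\tilde m_l-m_l|.$$
The last term is at most $C\tau^{-2}n^{-1/4}\min(\sqrt{S\lambda},S)=o(I)$. So $\tilde I_{kk'}\ge(1-o(1))I^*_{kk'}$.

Taking the two models equal proves the first claim. The second model satisfies the assumptions with $\kappa/2$ and $H/2$, so exchanging the models proves the second claim. ∎

### 6.1 Proof of Theorem 2

The upper bound in (a) follows from Theorem 1 and Lemma 3. For the lower bounds, let $(k,k')$ attain the minimum defining $I$.

**Step 1: the prior.** Let $U$ be a set of $u\le\kappa n/4$ rows, half from community $k$ and half from community $k'$. Redraw their labels independently and uniformly from $\{k,k'\}$.

For the columns we use one of two priors. The *fixed prior* keeps $z'$. The *i.i.d. prior*, used only when $m\ge n$, draws the labels independently with probabilities $m_l/m$. By Hoeffding's inequality and a union bound over the subsets of $[L]$, the resulting labels lie in $\Theta$ with probability at least $1-e^{-\sqrt n/4}$.

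Given an estimator, permute its labels to best match the known labels outside $U$. It then makes at most $nr$ errors in $U$. This is trivial if $nr\ge u$, and if $nr<u$ the chosen permutation is the optimal one.

Fix $i\in U$, and condition on all other rows and their labels. Under the hypotheses $z_i=k$ and $z_i=k'$, row $i$ has the laws
$$P=\bigotimes_j\mathcal B(a_j),\qquad P'=\bigotimes_j\mathcal B(b_j),$$
where $\mathcal B$ denotes the Bernoulli law and $(a_j,b_j)$ is the posterior mean of $(\theta_{jk},\theta_{jk'})$. Taking $u=2\lfloor\kappa n/8\rfloor$ gives
$$\mathfrak R\ge c\kappa\,\inf\,\mathbb E\sum_x\min(P(x),P'(x))-e^{-\sqrt n/4}.\tag{6.1}$$
The infimum is over $i\in U$ and over labellings of the other rows for which both values of $z_i$ satisfy the row constraint of $\Theta$. Put $\phi(s)=\sum_jD_{1-s}(a_j,b_j)$.

**Step 2: proof of (a).** If $\lambda>\lambda_0$, use the fixed prior. Then $\sup\phi=I^*_{kk'}\sim I$.

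If $\lambda\le\lambda_0$, then $m=nS/\lambda\ge n$, and we use the i.i.d. prior. Removing rows can only decrease $\mathbb E\phi(s)$, by convexity. So Lemma 3 gives $\mathbb E\phi(s)\le(1+o(1))I$. The summands of $\phi(s)$ are independent and lie in $[0,C\lambda_0/n]$. Apply Chebyshev's inequality on a finite grid of values of $s$, and use that $\phi$ is concave and nonnegative. For each fixed $\gamma$,
$$\sup_s\phi(s)\le(1+\gamma)I\quad\text{with probability }1-o(1).\tag{6.2}$$
This holds under the fixed prior as well.

On this event, Lemma 6 gives $\sum_x\min(P,P')\ge\frac12e^{-J'}$, where $J'=(1+3\gamma)(1+\gamma)I$. Now (6.1) proves (a).

**Step 3: proof of (c) and (d).** We use $\sum_x\min(P,P')\ge\frac12e^{-2\phi(1/2)}$ and Jensen's inequality, so it suffices to bound $\mathbb E\phi(1/2)$.

For (c), if $\lambda\le1\le S$, use the i.i.d. prior. Lemma 5(c) gives $\mathbb E\phi(1/2)\lesssim I=O(1)$. Otherwise $S=O(1)$, and the fixed prior gives $\phi(1/2)\le CS$.

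For (d), use the i.i.d. prior. The posterior probability $\pi_l$ of column label $l$ is proportional to $\omega^{X_l}\varrho^{\tilde n_l}$, where $\omega=\frac{p(1-q)}{q(1-p)}$, $\varrho=\frac{1-p}{1-q}$, and $\tilde n_l$ counts the other rows with label $l$. These weights sum to at least $K/4$. Therefore
$$\mathbb E(\pi_k-\pi_{k'})^2\le\frac C{K^2}\Big(\frac{np}K+p^2n^{3/2}\Big)\le\frac{Cnp}{K^3}.$$
Since $a_j-b_j=(p-q)(\pi_k-\pi_{k'})$, we get $\mathbb E\phi(1/2)\le Cnmp^2/K^3$.

**Step 4: many ambiguous rows.** For (b), take $u=2\lfloor n^{1-\varepsilon/2}\rfloor$ and choose the column prior as in Step 2. Now define $a_j,b_j,P,P'$ by conditioning only on the rows outside $U$. Then (6.2) still holds. Choose $\gamma$ so small that $e^{J'}\le n^{1-3\varepsilon/4}$.

Condition on the rows outside $U$, assuming (6.2), and on all row labels. Take $s$, $Q$ and $\mathcal G$ from Lemma 6. Exchanging $k$ and $k'$ if necessary, assume $s\le1/2$. With probability $1-o(1)$, the set $U_k$ of rows in $U$ with label $k$ has size at least $u/3$. For $i\in U_k$ put
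$$\ell_i=\log\frac{P'}P(A_{i:}),\qquad W_i=\frac QP(A_{i:})\,\mathbf 1\{A_{i:}\in\mathcal G\}.$$
Then $W_i\le e^{J'}\min(1,e^{\ell_i})$ and $\mathbb EW_i=Q(\mathcal G)\to1$.

Coordinate $j$ contributes to $Q/P$ a factor $1+(A_{ij}-a_j)\zeta_j$. Since $s\le1/2$, we have $|(b/a)^s-1|\le|\sqrt{b/a}-1|$, and so $a_j\zeta_j^2\le Ch(a_j,b_j)$. The posterior variance $v_j$ of $\theta_{jk}$ is at most $4a_jw^2/p$: it is at most $w^2$ when $w\le p/2$, and at most $a_jp$ always. Dropping the indicators, we get for $i\ne i'$
$$\mathbb EW_iW_{i'}\le\prod_j(1+v_j\zeta_j^2)\le\exp(C\lambda_0I/n)\to1.$$
Under the fixed prior the same holds because $v_j=0$. Since $e^{J'}=o(u)$, Chebyshev's inequality shows that $|U_k|^{-1}\sum_{i\in U_k}W_i\to1$ in probability.

**Step 5: the other rows of $U$ do not help.** Let $\ell_i^*$ be the posterior log-odds of $z_i=k'$ against $z_i=k$, given $A$ and all other row labels. Under the fixed prior, $\ell_i^*=\ell_i$.

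Under the i.i.d. prior, $\ell_i^*-\ell_i$ is the log-likelihood ratio of the rows in $U\setminus\{i\}$, given row $i$ and the rows outside $U$. Write $\mathrm{He}^2(\mu,\mu')=\sum(\sqrt\mu-\sqrt{\mu'})^2$. By Markov's inequality and subadditivity over columns,
$$\mathbb P(\ell_i^*<\ell_i-1\mid A_{i:})\le C\sum_j\mathrm{He}^2(\mu_j\mathsf K,\mu_j'\mathsf K).$$
Here $\mu_j,\mu'_j$ are the posteriors of $\theta_j$ under the two hypotheses, and $\mathsf K$ maps a profile to the law of the column on $U\setminus\{i\}$. By convexity and Lemma 4(a), any two outputs of $\mathsf K$ satisfy $\mathrm{He}^2\le\Lambda:=Cuw^2/p$.

Suppose that $|d\mu'/d\mu-1|\le\epsilon$. Then $\mu_\pm=\mu\pm(\mu'-\mu)/\epsilon$ are probability measures, and
$$\mathrm{He}^2(\mu\mathsf K,\mu'\mathsf K)\le\sum\frac{(\mu'\mathsf K-\mu\mathsf K)^2}{\mu\mathsf K}=\frac{\epsilon^2}2\sum\frac{(\mu_+\mathsf K-\mu_-\mathsf K)^2}{\mu_+\mathsf K+\mu_-\mathsf K}\le\epsilon^2\Lambda.$$
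If $A_{ij}=0$, we can take $\epsilon=Cw$. If $A_{ij}=1$ and $w\le p/2$, we can take $\epsilon=Cw/p$. If $A_{ij}=1$ and $w>p/2$, the bound $C(w/p)^2\Lambda$ is trivial. Since $Q(A_{ij}=1)\le p$,
$$\mathbb E\big[W_i\mathbf 1\{\ell_i^*<\ell_i-1\}\big]\le Cm\frac{w^2}p\Lambda\le CS\lambda\frac un\lesssim\frac un\log^2n .$$
This tends to zero, since $1/\kappa\le\log n$.

**Conclusion.** With probability $1-o(1)$,
$$\sum_{i\in U_k}e^{\ell_i^*}\ge e^{-1-J'}\sum_{i\in U_k}W_i\mathbf 1\{\ell_i^*\ge\ell_i-1\}\ge e^{-1-J'}u/6\to\infty.$$
So the posterior probability of the true row labelling tends to zero in probability. For any estimator and any $\delta>0$, the probability of returning the true labelling while its posterior mass is at most $\delta$ is itself at most $\delta$. This proves (b). ∎

### 6.2 The role of the separation assumption

**Proposition 3.** There are families of models with $K=5$, approximately equal row communities, $p\le1/2$ and $I\ge cn^{1/10}$, on which every estimator that is not given $\Pi$ has worst-case risk at least $c$.

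*Proof.* Let $L=m=\lceil n^{0.45}\rceil^3$. Let $(\theta_{j3},\theta_{j4},\theta_{j5})$ run through a regular grid of $m$ points in $[1/4,1/2]^3$. Put $\theta_{j1}=1/8+\epsilon s_j$ and $\theta_{j2}=1/8-\epsilon s_j$, where $m\epsilon^2=n^{1/10}$. The family consists of all sign vectors $s$ and all row labellings with community sizes within $n^{3/4}$ of $n/5$.

The mesh of the grid is much larger than $n^{-1/2}$. So for each $s$, the vector $X$ identifies the column with probability $1-o(1)$. Hence $I_{12}\ge cm\epsilon^2$, and all other pairs have $I_{kk'}\ge cm$.

Now draw the signs independently and uniformly, and apply (6.1) to communities 1 and 2. The other rows carry no information about the signs. Lemma 5(c), applied to this two-community model, gives $\mathbb E\phi(1/2)\le Cnm\epsilon^4\to0$. Conclude as in Step 3. ∎

## 7 Conclusion and future work

A single quantity, the Chernoff information computed from the posterior means of the column profiles, governs row clustering in the BiSBM from the classical regime to the high-dimensional one. It gives both the minimax exponent and the exact recovery threshold, and it can be attained without recovering any column label.

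Several questions remain open. We do not know whether separation can be removed when $L$ is bounded, or how fast $K$ may grow before the sharp constant changes. The window $I=(1+o(1))\log n$ is not treated. It would also be useful to have a faster algorithm with the same guarantee.

# Supplementary Material

## A Useful inequalities

**Lemma 4.** The function $D_t(a,b)$ is nonnegative, convex in $(a,b)\in[0,1)^2$ and concave in $t$. The value $D_t(a^{(\sigma)},b^{(\sigma)})$ is nonincreasing in $\sigma$. For $a,b\in[0,p]$, with $p\le\bar p$ and $\tau\le1/2$, the following hold.

(a) We have $\min(t,1-t)\,h\le D_t\le Ch$ and $h\ge(a-b)^2/(4p)$. If $a,b\ge p-w$, then $h\le4w^2/p$.

(b) We have $\|\nabla^2D_t^\tau\|\le C/(\tau^2p)$ and $|\nabla D_t^\tau|\le C|a-b|/(\tau^2p)$. Moreover
$$c\min(t,1-t)\frac{(a-b)^2}p\le D_t^\tau\le C\frac{(a-b)^2}{\tau^2p}.$$

(c) As $\tau\to0$, uniformly for $t\in[\gamma,1-\gamma]$,
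$$D_t^\tau\ge(1-o(1))D_t-C\sqrt\tau\,p\,\mathbf 1\{\max(a,b)<\sqrt\tau p\}.$$

*Proof.* The function $e^{-D_t}$ is concave in $(a,b)$ and log-convex in $t$. Monotonicity in $\sigma$ follows from convexity, because $D_t$ vanishes on the diagonal. We have
$$1-e^{-D_t}=F_t(a,b)+F_t(1-a,1-b)\le p.\tag{A.1}$$

(a) Concavity in $t$ gives $\min(t,1-t)h\le F_t\le h$. Also $h(1-a,1-b)\le C(a-b)^2\le Cp\,h(a,b)$. With (A.1) this gives the first claim. The others are elementary.

(b) The shifted arguments lie in $[\tau p,2p]$ and are bounded away from 1. There the first and second derivatives of $e^{-D_t}$ are $O(1/\tau)$ and $O(1/(\tau^2p))$. This bounds the Hessian. The other upper bounds follow because $D_t^\tau$ and its gradient vanish on the diagonal. The lower bound follows as in (a).

(c) If $\max(a,b)<\sqrt\tau p$, use (a). Otherwise put $\sigma'=\tau p/(1-\tau p)$. By homogeneity, the shift turns the sum in (A.1) into
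$$(1-\tau p)\big[F_t(a+\sigma',b+\sigma')+F_t(1-a,1-b)\big].$$
The ratio $F_t/h$ extends to a continuous positive function of $(t,a/(a+b))\in[\gamma,1-\gamma]\times[0,1]$. Since $\sigma'=o(\max(a,b))$, adding $\sigma'$ changes $a/(a+b)$ by $o(1)$ and $h$ by a factor $1+o(1)$. So the sum in (A.1) changes by a factor $1+o(1)$. As it is at most $\bar p$, the same is true of $D_t$. ∎

**Lemma 5.** Suppose Assumptions 1 and 2 hold. Fix $k\ne k'$ and put $\delta=\theta_k-\theta_{k'}$.

(a) The map $g$ extends to a map $\mathbb R^K\to[p-w,p]^K$ with Lipschitz constant $\lesssim w^2/p$.

(b) We have $\max(\mathbb E\theta_k,\mathbb E\theta_{k'})\ge\kappa p/8$ and $mp\,\mathbb P\big(\max(g_k,g_{k'})<\kappa p/16\big)\lesssim\Gamma$.

(c) We have $I_{kk'}\asymp m(\mathbb E\delta)^2/p+\Gamma$. In particular, $\Gamma\lesssim I_{kk'}\lesssim S$.

*Proof.* (a) Increasing $x_c$ by one reweights the posterior by $\theta_c/(1-\theta_c)$. If $w\le p/2$, these weights vary by a factor $1+O(w/p)$, so each $g_k$ changes by at most $Cw^2/p$. If $w>p/2$, it changes by at most $w\le2w^2/p$.

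The support of $X$ is closed under decreasing a coordinate. So each $g_k$ is $Cw^2/p$-Lipschitz in the $\ell_1$ metric on this support. Extend it by McShane's formula and clip it to $[p-w,p]$.

Since $\mathbb E|X-\mathbb EX|^2\le np+n^2w^2$, and also $\operatorname{Var}g_k\le w^2$, we obtain
$$\operatorname{Var}g_k(X)\lesssim w^2\min(1,\lambda).\tag{A.2}$$

(b) Both claims are trivial if $w\le p/2$. Otherwise $\kappa p^2/4\le\mathbb E\delta^2\le p(\mathbb E\theta_k+\mathbb E\theta_{k'})$, which gives the first claim. The second follows from Chebyshev's inequality, (A.2) and $mp\le4S$.

(c) For the upper bound, use $h(a,b)\le(a-b)^2/\max(a,b)$ when $\max(a,b)\ge\kappa p/16$, and $h\le p$ otherwise. Then apply (b) and (A.2).

For the lower bound, $I_{kk'}\ge m\,\mathbb E(g_k-g_{k'})^2/(8p)$, and this expectation is at least $(\mathbb E\delta)^2$. Let $\zeta=X_k/n_k-X_{k'}/n_{k'}$. Then $\mathbb E[(g_k-g_{k'})\zeta]=\mathbb E\delta^2\ge\kappa w^2$ and $\mathbb E\zeta^2\le w^2+2p/(\kappa n)$. By Cauchy–Schwarz, $\mathbb E(g_k-g_{k'})^2\gtrsim w^2\min(1,\lambda)$. ∎

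The next lemma is a version of the tilting argument of Shannon, Gallager and Berlekamp (1967).

**Lemma 6.** Let $P=\bigotimes_j\mathcal B(a_j)$ and $P'=\bigotimes_j\mathcal B(b_j)$, with $a_j,b_j\le\bar p$. Suppose that $\phi(s)=\sum_jD_{1-s}(a_j,b_j)\le J$ for all $s$, and fix $\gamma\in(0,1/10)$. There is $s\in[\gamma,1-\gamma]$ such that the probability measure $Q=e^{\phi(s)}P^{1-s}P'^{\,s}$ gives mass at least $1-C/J$ to
$$\mathcal G=\{Q\le e^{(1+3\gamma)J}\min(P,P')\}.$$

*Proof.* Let $s$ maximize $\phi$ on $[\gamma,1-\gamma]$. Under $Q$, the variables $\log(Q/P)$ and $\log(Q/P')$ have means $\phi-s\phi'$ and $\phi+(1-s)\phi'$.

If $s$ is interior, then $\phi'(s)=0$. If $s=\gamma$, concavity and $\phi\ge0$ give $-J/(1-\gamma)\le\phi'(s)\le0$. The case $s=1-\gamma$ is symmetric. So both means are at most $J/(1-\gamma)$.

For $s\in[\gamma,1-\gamma]$ we have $a^{1-s}b^s\log^2(b/a)\le Ch(a,b)$. Hence both variances are at most $C\sum_jh(a_j,b_j)\le2CJ$. Apply Chebyshev's inequality. ∎

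## B Concentration inequalities

**Lemma 7.** Let $E$ be an $n\times m$ matrix of independent centred Bernoulli variables with parameters at most $p$, where $mp\ge1$. Put $\nu=p(1+\sqrt{m/n})+1/n$.

(a) With probability at least $1-e^{-\sqrt n}$, we have $\|\mathcal H(EE^\top)\|_{\infty\to1}\le Cn^2\nu$.

(b) For fixed $v\in\mathbb R^m$, with probability at least $1-e^{-2n}$, we have $\sum_i|\langle E_{i:},v\rangle|\le Cn\sqrt{mp}\,\|v\|_\infty$.

*Proof.* Part (b) follows from Bernstein's inequality and a union bound over the $2^n$ choices of signs.

For (a), let $Z$ be the norm in question, and let $\|\cdot\|_q$ be the $L^q$ norm with $q=\sqrt n$. Averaging over a uniformly random partition $[n]=V\cup V'$ gives
$$\|Z\|_q\le4\max_V\|Z_V\|_q,\qquad Z_V=\max_{y\in\{\pm1\}^{V'}}\sum_{i\in V}|\langle E_{i:},E_{V'}^\top y\rangle|.$$
Condition on $E_{V'}$, and put $\rho=\max_y|E_{V'}^\top y|$. Then $\|E_{V'}\|_F^2\le\rho^2\le\|E\|_F^2+Z$.

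Let $\varepsilon_i$ be independent random signs. By symmetrization and contraction,
$$\mathbb E[Z_V\mid E_{V'}]\le n\sqrt p\,\rho+2\sum_{i'\in V'}\mathbb E\Big[\Big|\Big\langle\sum_{i\in V}\varepsilon_iE_{i:},E_{i':}\Big\rangle\Big|\ \Big|\ E_{V'}\Big]\le3n\sqrt p\,\rho.$$
Conditionally, $Z_V$ is a maximum of sums of independent centred terms. Each sum has variance at most $np\rho^2$, and each term is bounded by $d=\max_j\sum_{i\in V'}|E_{ij}|$.

Talagrand's inequality (Klein and Rio, 2005) bounds the $L^q$ norm of such a maximum by a constant times its mean plus $\sqrt{q\,np\rho^2}+qd$. Also $\big\|\,\|E\|_F^2\big\|_q\le Cnmp$ by Bernstein's inequality. Hence
$$\|Z\|_q\le C\Big(n\sqrt p\,\big(nmp+\|Z\|_q\big)^{1/2}+q\max_V\|d\|_q\Big).$$

A column has at least $x+2$ ones with probability at most $n^2p^2e^{2np-x}$. Therefore $\|d\|_q\le C(np+q+\log(1+mn^2p^2))$, which gives $q\|d\|_q\le Cn^2\nu$. Solving the last display for $\|Z\|_q$ gives $\|Z\|_q\le Cn^2\nu$. Markov's inequality finishes the proof. ∎

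## C Proof of Proposition 1

For (a), choose $H\le\lambda$ in Assumption 3. Then $\lambda>\lambda_0$, and the claim is the first part of Lemma 3.

For (b), note that $\lambda\le np\le1$, so $\Gamma=S\lambda$. By (A.1), $|D_t-F_t|\le Cp\,h$. By homogeneity of $F_t$,
$$I_{kk'}=(1+O(p))\,m\sup_t\sum_xF_t\big(\mathbb E[\theta_k\mathbf 1_{X=x}],\,\mathbb E[\theta_{k'}\mathbf 1_{X=x}]\big).$$
We show that replacing the right side by the claimed formula causes a relative error $\lesssim\sqrt{np}$. Put $\delta=\theta_k-\theta_{k'}$.

*Terms with $|x|_1\le1$.* The arguments of $F_t$ have the form $(a\omega_a,b\omega_b)$. Here $(a,b)=(\mathbb E\theta_k,\mathbb E\theta_{k'})$ for $x=0$, and $(a,b)=n_c(M_{kc},M_{k'c})$ when $x$ is the $c$-th unit vector.

The numbers $\omega_a,\omega_b$ are weighted averages of $\prod_c(1-\theta_c)^{n_c-x_c}$. This product lies in $[1-np,1]$ and varies by at most $nw$. The two weightings are at total variation distance $O(w/p)$, so $|\omega_a-\omega_b|\le C\lambda$. Since $b\,|\partial_bF_t(a,b)|\le|a-b|$,
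$$F_t(a\omega_a,b\omega_b)=(1+O(np))F_t(a,b)+O(\lambda|a-b|+\lambda^2b).$$
Also $|M_{kc}-M_{k'c}|\le p|\mathbb E\delta|+w^2$. After summing and multiplying by $m$, the additive errors total at most $C(m\lambda|\mathbb E\delta|+np\,\Gamma)$. By Lemma 5(c), this is $\lesssim\sqrt{np}\,I_{kk'}$.

*Terms with $|x|_1\ge2$.* If $w>p/2$, they contribute at most $mp(np)^2\le Cnp\,\Gamma$. Otherwise Lemma 5(a) gives
$$F_t\big(g_k(x),g_{k'}(x)\big)\lesssim\frac{(\mathbb E\delta)^2+(w^2/p)^2|x|_1^2}{p}.$$
Since $\mathbb E\big[|X|_1^2\mathbf 1\{|X|_1\ge2\}\big]\le C(np)^2$, their contribution is $\lesssim np\,I_{kk'}$. ∎
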